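\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Coupled $\mathrm{d}$HYM equations on ruled manifolds]{Coupled $\mathrm{d}$HYM equations on ruled manifolds:\\ existence and non-uniqueness}
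\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the deformed Hermitian Yang-Mills (dHYM) equation coupled to the scalar curvature of the background metric. On $\PP(\cL\oplus\cO)$ over a polarised cscK manifold, in every dimension and phase, we give a numerical condition which is necessary and sufficient for solvability, with no symmetry imposed on the solution. This extends a theorem of Schlitzer and Stoppa on surfaces. We determine exactly for which cone angles the same condition yields conical solutions by the momentum construction. In dimension two we also treat all non-split ruled surfaces, up to a discrete set of parameters in the unstable case. Finally we show that the solutions of Schlitzer and Stoppa need not be unique in their class modulo automorphisms.
\end{abstract}
\maketitle

\section{Background and main results}

\subsection{The coupled equations}
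Let $X$ be a compact K\"ahler manifold of dimension $n$. By a \emph{pair} we mean a K\"ahler form $\omega$ together with a closed real $(1,1)$-form $F$. Its \emph{class} is $[\omega+\ii F]$, which need not be integral. If $\lambda_j$ are the eigenvalues of $\omega^{-1}F$, then
\[
(\omega+\ii F)^n=re^{\ii\Theta}\omega^n,\qquad \Theta=\sum_j\arctan\lambda_j,\qquad r=\prod_j(1+\lambda_j^2)^{1/2}.
\]
A \emph{dHYM pair} is one for which the phase $\Theta$ is constant. Schlitzer and Stoppa \cite{SS1} derived the system
\begin{equation}\label{coupled}
\Theta=\theta,\qquad s(\omega)-\alpha r=c
\end{equation}
from a moment map. Here $s(\omega)=\Lambda_\omega\operatorname{Ric}(\omega)$, the numbers $\theta,c$ are real constants, and $\alpha\in\R$ is the coupling constant. Our $s$ and $\alpha$ are half of those in \cite{SS2}, and our phase has the opposite sign.

Our starting point is \cite[Theorem 1]{SS2}. It concerns the surfaces $\PP(\cL\oplus\cO)$ over a curve, with $\deg\cL>0$, which have no constant scalar curvature K\"ahler (cscK) metric. Under a numerical condition on the class, it provides a solution of \eqref{coupled}, unique among those given by the momentum construction. Keller and T{\o}nnesen-Friedman \cite{KT} had earlier solved the K\"ahler-Yang-Mills equations, a limit of \eqref{coupled}, on these surfaces and on some threefolds. Since then Scarpa and Stoppa \cite{ScS} have obtained existence results on toric manifolds for $\alpha>0$, and Mete \cite{Mete} has studied a related extremal system, with fixed positive coupling, on split surfaces over a curve of genus two.

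We remove in turn the restriction to surfaces and the splitting assumption. We then show that the restriction to the momentum construction cannot be removed from the uniqueness statement.

\subsection{Ruled manifolds of any dimension}
Let $(S,\omega_S)$ be a compact connected cscK manifold of dimension $d=n-1\geq1$, with $[\omega_S]=2\pi c_1(\cL)$ and $s(\omega_S)=\sigma$. Let $X=\PP(\cL\oplus\cO)$ be the bundle of lines, and let $E_0$, $E_\infty$ be its two standard sections, with normal bundles $\cL$, $\cL^{-1}$. We consider the classes
\begin{equation}\label{class}
[\omega+\ii F]=2\pi(z_0E_0-z_\infty E_\infty),\qquad 0<a:=\re z_\infty<b:=\re z_0.
\end{equation}
For $n=2$ every class has this form. Let $\vartheta_0,\vartheta_\infty\in(-\pi/2,\pi/2)$ be the arguments of $z_0,z_\infty$. The class is \emph{proportional} if $\vartheta_0=\vartheta_\infty$, that is, if $[F]\in\R[\omega]$. It is \emph{stable} if there is a real number $\theta$ with
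\begin{equation}\label{stable}
\im\big(e^{-\ii\theta}(z_0^n-z_\infty^n)\big)=0,\qquad|\theta-d\vartheta_0|<\frac\pi2,\qquad|\theta-d\vartheta_\infty|<\frac\pi2.
\end{equation}
Put $\bar t=\int_a^bt^n\dd t\big/\int_a^bt^d\dd t$ and
\begin{align*}
\cF(\sigma,\beta_0,\beta_\infty)&=\sigma\int_a^b(t-\bar t)t^{d-1}\dd t+\beta_0b^d(b-\bar t)-\beta_\infty a^d(\bar t-a),\\
\cG&=\re\left(e^{-\ii\theta}\Big(\frac{z_0^{n+1}-z_\infty^{n+1}}{n+1}-\bar t\,\frac{z_0^n-z_\infty^n}{n}\Big)\right).
\end{align*}

\begin{thm}\label{ThmMain}
A proportional class \eqref{class} contains no solution of \eqref{coupled}. For any other class \eqref{class} the following are equivalent:
\begin{enumerate}
\item[(i)] the class is stable;
\item[(ii)] it contains a dHYM pair;
\item[(iii)] it contains a solution of \eqref{coupled} for some $\alpha$;
\item[(iv)] it contains a solution of \eqref{coupled} given by the momentum construction.
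\end{enumerate}
The solution in (iv) is unique up to the fibrewise action of $\C^*$. Every solution in the class, symmetric or not, has $\alpha=\cF(\sigma,1,1)/\cG<0$.
\end{thm}

All phases $|\theta|<n\pi/2$ occur here. For $n=2$ we recover the condition and the coupling constant of \cite{SS2}, see Section \ref{SecSplit}.

The dHYM equation alone was solved with this symmetry by Jacob and Sheu \cite{JS} on the blowup of $\PP^n$, and by Jacob \cite{Jacob} on further projective bundles. Condition \eqref{stable} is a form of the criterion in \cite[Theorem 2]{JS}. Our contribution to Theorem \ref{ThmMain} is the second equation. The argument of \cite{SS2} relies on an explicit formula for the dHYM solution, which is not available for general $n$. We replace it with a convexity property of the radius $r$ (Lemma \ref{LemConvex}).

\subsection{Solutions with conical singularities}
Now allow $\omega$ to have cone angles $2\pi\beta_0$, $2\pi\beta_\infty$ along $E_0$, $E_\infty$, and require \eqref{coupled} on the complement of these divisors.

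\begin{thm}\label{ThmCone}
Fix $\beta_0,\beta_\infty>0$. The momentum construction gives a solution with these cone angles in every stable non-proportional class \eqref{class} if and only if
\[
\sigma\leq n(n-1)\beta_0.
\]
The solution is unique up to $\C^*$ within the construction. Its coupling constant is $\cF(\sigma,\beta_0,\beta_\infty)/\cG$, which is positive for large $\beta_\infty$.
\end{thm}

In \cite[Theorem 2]{SS2} one has $n=2$ and $a\beta_\infty+b\beta_0=a+b$, and for $\alpha>0$ the positivity of the metric is checked numerically. Theorem \ref{ThmCone} proves it if the base has positive genus or $\beta_0\geq1/\deg\cL$. In the remaining case positivity fails for some real classes (Remark \ref{RmkCone}).

\subsection{Arbitrary ruled surfaces}
Let $X=\PP(\cE)\to\Sigma$, where $\cE$ is any rank two holomorphic bundle on a compact Riemann surface. Let $C$ be the class of a fibre and $D=\frac12c_1(T_{X/\Sigma})$, so that $D^2=C^2=0$ and $D\cdot C=1$. After rescaling, every class is of the form
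\begin{equation}\label{class2}
[\omega+\ii F]=2\pi\big((1+\ii\mu_*)D+T(1+\ii\lambda_*)C\big),\qquad T>0,\quad\lambda_*,\mu_*\in\R.
\end{equation}
If $\cE$ is unstable, let $-k<0$ be the self-intersection of the negative section of $X$. Otherwise let $k=0$. Set
\[
T_0=\frac k2\max\Big\{1,\frac{1+\mu_*^2}{1+\lambda_*^2}\Big\}.
\]

\begin{thm}\label{ThmRuled}
Fix $\cE$ and $\lambda_*\neq\mu_*$. If the class \eqref{class2} contains a solution of \eqref{coupled}, then $T>T_0$. Conversely, it contains a smooth solution, for some $\alpha<0$, for all $T\in(T_0,\infty)\setminus Z$. Here $Z$ is a bounded set without accumulation points in $(T_0,\infty)$, and $Z$ is empty unless $\cE$ is both unstable and indecomposable.
\end{thm}

In particular every geometrically ruled surface carries solutions. We do not know whether $Z$ can always be taken to be empty. In our proof it is the set where a linearised operator has extra kernel, and this does happen: it is the source of the next result.

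\subsection{Failure of uniqueness}
For $\alpha>0$ solutions are expected to be unique modulo automorphisms, and Scarpa \cite{Scarpa} proved this in several cases using a convex functional. For the negative couplings of Theorem \ref{ThmMain} it is false.

\begin{thm}\label{ThmNonunique}
In every positive genus and for every $k\geq1$ there is a curve $\Sigma$ with the following property. For any $\cL\to\Sigma$ of degree $k$, some stable class on $X=\PP(\cL\oplus\cO)$ contains two smooth solutions of \eqref{coupled}, with the same $\alpha$, which are not related by an automorphism of $X$.
\end{thm}

\noindent\textbf{Plan of the paper.} Section \ref{SecMomentum} recalls the momentum construction and the Futaki invariant. Section \ref{SecdHYM} treats the dHYM equation and the convexity of the radius. Theorems \ref{ThmMain} and \ref{ThmCone} are proved in Sections \ref{SecCoupled} and \ref{SecCone}. Section \ref{SecLinear} analyses the linearised equations, and is used to prove Theorem \ref{ThmRuled} in Section \ref{SecRuled} and Theorem \ref{ThmNonunique} in Section \ref{SecNonunique}.

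\section{Momentum construction and Futaki invariant}\label{SecMomentum}

We use the following standard facts, see \cite{HS} and \cite[Sections 2, 3, 5]{SS2}. Identify $X\setminus E_0$ with the total space of $\cL^{-1}$, with local fibre coordinate $w$. Let $\rho$ be the logarithm of the squared fibre norm, chosen so that $\ii\del\delbar\rho=\omega_S$. Pairs whose two forms have potentials depending only on $\rho$ can be written as
\begin{equation}\label{ansatz}
\omega=t\,\omega_S+\phi(t)\,\ii\del\rho\wedge\delbar\rho,\qquad F=H(t)\,\omega_S+H'(t)\phi(t)\,\ii\del\rho\wedge\delbar\rho,
\end{equation}
where $t\in(a,b)$ and $\mathrm dt/\mathrm d\rho=\phi(t)>0$. The functions $\phi$ and $H$ determine the pair up to translation of $\rho$, that is, up to $\C^*$. We require them to be smooth on $[a,b]$, with
\[
\phi(a)=\phi(b)=0,\qquad\phi'(a)=\beta_\infty,\qquad\phi'(b)=-\beta_0.
\]
The cone angles are then $2\pi\beta_\infty$ along $E_\infty=\{t=a\}$ and $2\pi\beta_0$ along $E_0=\{t=b\}$. Smooth pairs correspond to $\beta_0=\beta_\infty=1$.

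Put $z(t)=t+\ii H(t)$. The class is \eqref{class} with $z_\infty=z(a)$, $z_0=z(b)$. The eigenvalues of $\omega^{-1}F$ are $\lambda=H/t$, with multiplicity $d$, and $\mu=H'$. The measure $\omega^n$ pushes forward to a multiple of $t^d\dd t$. With $\psi=t^d\phi$ we have
\begin{equation}\label{formulae}
re^{\ii\Theta}t^d=z^dz',\qquad s(\omega)=\frac\sigma t-\frac{\psi''}{t^d}.
\end{equation}
Integration by parts gives
\begin{equation}\label{classicalFut}
\int_a^b(t-\bar t)\,s(\omega)\,t^d\dd t=\cF(\sigma,\beta_0,\beta_\infty).
\end{equation}

Next let $V$ be a holomorphic vector field with a zero on any compact K\"ahler manifold. For every closed $(1,1)$-form $\Omega$ there is a unique function $f_\Omega$ with $\iota_V\Omega=\ii\delbar f_\Omega$ which vanishes at a chosen zero of $V$. For K\"ahler forms see \cite{LS}; the general case follows by linearity. The invariant below is due to \cite{SS1,ScS}. We include a proof which covers all phases.

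\begin{lem}\label{LemFutaki}
Fix $\alpha$ and let $c$ be the average of $s(\omega)-\alpha r$. Then
\[
\Fut_\alpha(V)=\int_Xf_\omega\,(s(\omega)-\alpha r-c)\,\omega^n
\]
takes the same value on all dHYM pairs in a given class.
\end{lem}
\begin{proof}
Adding $\ii\del\delbar u$ to $\Omega$ adds $V(u)$ to $f_\Omega$. Differentiating and integrating by parts, we see that $\int f_\Omega\Omega^n$ depends only on $[\Omega]$. For a dHYM pair put $\Omega_\pm=\omega\pm\ii F$. Then $r\omega^n=e^{\mp\ii\theta}\Omega_\pm^n$, so $e^{\ii\theta}$ and $c$ are determined by the class. So is
\[
2\int f_\omega r\,\omega^n=e^{-\ii\theta}\int f_{\Omega_+}\Omega_+^n+e^{\ii\theta}\int f_{\Omega_-}\Omega_-^n.
\]
The claim now follows from the invariance of the classical Futaki invariant.
\end{proof}

For $V=w\del_w$ and the metric \eqref{ansatz}, the potential $f_\omega$ is $t$ up to a constant.

\section{$\mathrm{d}$HYM on ruled manifolds}\label{SecdHYM}

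The first step of the next proof is the divisor obstruction of \cite{CJY}.

\begin{lem}\label{LemNecessary}
If the class \eqref{class} contains a dHYM pair of phase $\theta$, then $\theta$ satisfies \eqref{stable}.
\end{lem}
\begin{proof}
Let $Y$ be a smooth divisor and let $\Theta_Y$ be the phase of $(\omega|_Y,F|_Y)$. The eigenvalues of the restricted pair interlace $\lambda_1\leq\dots\leq\lambda_n$. Hence $\arctan\lambda_1\leq\theta-\Theta_Y\leq\arctan\lambda_n$, and so
\begin{equation}\label{interlace}
|\theta-\Theta_Y|<\pi/2.
\end{equation}
On $Y=E_0$ we have $F|_Y=\tan\vartheta_0\,\omega|_Y+\ii\del\delbar u$ for some function $u$. At a maximum of $u$ we get $\Theta_Y\leq d\vartheta_0$, and at a minimum $\Theta_Y\geq d\vartheta_0$. Thus $|\theta-d\vartheta_0|<\pi/2$, and likewise for $E_\infty$. Finally, by \eqref{formulae}, $\int_X(\omega+\ii F)^n$ is a positive multiple of $z_0^n-z_\infty^n$.
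\end{proof}

\begin{lem}\label{LemODE}
For a stable class there is a unique $H\in C^\infty([a,b])$ with $z(a)=z_\infty$ and $z(b)=z_0$ such that \eqref{ansatz} has constant phase. It does not depend on $\phi$, and the phase is the number $\theta$ in \eqref{stable}. If the class is not proportional, then $\mu-\lambda$ has no zeros.
\end{lem}
\begin{proof}
On the interval $I=\{\lambda\in\R:|\theta-d\arctan\lambda|<\pi/2\}$, the equation $\Theta=\theta$ reads
\begin{equation}\label{ODE}
t\lambda'=\mu-\lambda,\qquad\mu=\tan(\theta-d\arctan\lambda).
\end{equation}
By \eqref{stable}, $I$ contains $\tan\vartheta_\infty$ and $\tan\vartheta_0$, and $|\theta|<n\pi/2$. The function $\mu-\lambda$ of $\lambda$ is strictly decreasing on $I$ and vanishes at $\tan(\theta/n)\in I$. So the solution with $\lambda(a)=\tan\vartheta_\infty$ exists for all $t\geq a$ and stays in $I$. Either it is constant, or it moves towards $\tan(\theta/n)$ with $\mu\neq\lambda$ throughout.

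By \eqref{formulae}, $\im(e^{-\ii\theta}z^n)$ is constant; this first integral appears in \cite{JS}. Therefore $\im(e^{-\ii\theta}(1+\ii\lambda)^n)$ has the same value at $\lambda(b)$ and at $\tan\vartheta_0$. Its derivative $n\re(e^{-\ii\theta}(1+\ii\lambda)^d)$ is positive on $I$, so $z(b)=z_0$.

For uniqueness, note that the class determines the phase of any solution modulo $2\pi$, and this phase lies within $\pi/2$ of $d\vartheta_\infty$. So it equals $\theta$, and we are solving the same initial value problem.
\end{proof}

\begin{lem}\label{LemConvex}
For a stable non-proportional class, $r'<0$ and $(tr)''>0$.
\end{lem}
\begin{proof}
Put $p=\mu-\lambda$. From \eqref{ODE} and $r^2=(1+\lambda^2)^d(1+\mu^2)$ we find
\begin{equation}\label{derivatives}
t\lambda'=p,\qquad t\mu'=-d\,\frac{1+\mu^2}{1+\lambda^2}\,p,\qquad\frac{tr'}r=-\frac{d\,p^2}{1+\lambda^2}.
\end{equation}
So $N=-t^2r'=d\,t\,r\,p^2/(1+\lambda^2)$ is positive. Using $\lambda^2+2\lambda p=\mu^2-p^2$,
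\begin{align*}
\frac{tN'}N&=1-\frac{d\,p^2}{1+\lambda^2}-2\Big(1+d\,\frac{1+\mu^2}{1+\lambda^2}\Big)-\frac{2\lambda p}{1+\lambda^2}\\
&=-\frac{(2d+1)(1+\mu^2)+(d-1)p^2}{1+\lambda^2}<0.
\end{align*}
Since $(tr)''=-N'/t$, the lemma follows.
\end{proof}

\section{Coupled equations}\label{SecCoupled}

Fix a stable non-proportional class, and let $H$ be given by Lemma \ref{LemODE}. The second equation in \eqref{coupled} becomes
\begin{equation}\label{BVP}
\begin{gathered}
\psi''=\sigma t^{d-1}-(c+\alpha r)t^d,\\
\psi(a)=\psi(b)=0,\qquad\psi'(a)=\beta_\infty a^d,\qquad\psi'(b)=-\beta_0b^d.
\end{gathered}
\end{equation}
A solution defines a metric exactly when $\psi>0$ on $(a,b)$. It is useful to let $(\sigma,\beta_0,\beta_\infty)$ vary freely in $\R^3$.

\begin{lem}\label{LemBVP}
Problem \eqref{BVP} has a unique solution $(\psi,c,\alpha)$, which depends linearly on $(\sigma,\beta_0,\beta_\infty)$. We have $\cG<0$ and $\alpha=\cF(\sigma,\beta_0,\beta_\infty)/\cG$. If $\beta_0,\beta_\infty>0$, and either $\alpha\leq0$ or $\sigma\leq0$, then $\psi>0$ on $(a,b)$.
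\end{lem}
\begin{proof}
Since $rt^d=e^{-\ii\theta}z^dz'$ is real,
\[
\int_a^b(t-\bar t)\,r\,t^d\dd t=\re\int_a^b(z-\bar t)e^{-\ii\theta}z^dz'\dd t=\cG.
\]
The left side equals $\int(t-\bar t)(r-r(\bar t))t^d\dd t$, which is negative because $r'<0$. Once the two conditions at $a$ are imposed, those at $b$ amount to prescribing $\int(t-\bar t)\psi''$ and $\int\psi''$. The first of these gives $\alpha\cG=\cF$, and the second then determines $c$.

Suppose that $\beta_0,\beta_\infty>0$ and that $\psi\leq0$ at an interior point. Then $\psi'$ takes the signs $+,-,+,-$ in this order, so $\psi''$ takes the signs $-,+,-$ in this order. If $\alpha\leq0$ this is impossible, because $t^{1-d}\psi''=\sigma-ct-\alpha tr$ is convex by Lemma \ref{LemConvex}. If $\alpha>0\geq\sigma$ it is impossible because $t^{-d}\psi''=\sigma/t-c-\alpha r$ is increasing.
\end{proof}

\begin{lem}\label{LemSign}
The scalar curvature of $\omega_S$ is at most $nd$. The function $\cF$ is decreasing in $\sigma$ and in $\beta_\infty$, and $\cF(nd,1,1)>0$.
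\end{lem}
\begin{proof}
The first claim is classical. The polynomial $j\mapsto\chi(K_S\otimes\cL^j)$ has degree $d$, so by Kodaira vanishing $K_S\otimes\cL^j$ has a nonzero section for some $1\leq j\leq n$. Hence $s(\omega_S)=d\,c_1(S)\cdot\cL^{d-1}/\cL^d\leq dj$.

Monotonicity holds because $\int(t-\bar t)t^{d-1}\dd t<0$ and $\bar t>a$. For the last claim we may take $b=1$ by homogeneity. Using $(n+1)(1-a^n)\bar t=n(1-a^{n+1})$, we get
\[
\cF(nd,1,1)=a^d\Big(a(1-\bar t)-\big(1-n(1-a)\big)(\bar t-a)\Big).
\]
This is positive, since by Bernoulli's inequality
\[
a\,\frac{1-\bar t}{\bar t-a}=a\,\frac{\int_a^1(1-t)t^d\dd t}{\int_a^1(t-a)t^d\dd t}>a^n\geq1-n(1-a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemSign}, $\cF(\sigma,1,1)>0$. In a proportional class, compute $\Fut_\alpha(w\del_w)$ on a smooth pair \eqref{ansatz} with $F$ a multiple of $\omega$. As $r$ is constant, \eqref{classicalFut} shows that it is positive for every $\alpha$. By Lemma \ref{LemFutaki} there is no solution.

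Now let the class be non-proportional. Clearly (iv) implies (iii), and (iii) implies (ii). Lemma \ref{LemNecessary} shows that (ii) implies (i). Assume (i), and solve \eqref{BVP} with $\beta_0=\beta_\infty=1$. Then $\alpha=\cF(\sigma,1,1)/\cG<0$, so $\psi>0$ by Lemma \ref{LemBVP}. This proves (iv), and uniqueness follows from Lemmas \ref{LemODE} and \ref{LemBVP}.

Finally, computing on this pair, $\Fut_{\alpha'}(w\del_w)$ is a positive multiple of $\cF(\sigma,1,1)-\alpha'\cG$ for any $\alpha'\in\R$. By Lemma \ref{LemFutaki}, no other coupling constant admits a solution.
\end{proof}

\section{Conical singularities}\label{SecCone}

\begin{proof}[Proof of Theorem \ref{ThmCone}]
In view of Lemma \ref{LemBVP}, only the positivity of $\psi$ is in question, and we may assume that $\kappa=\sigma/(nd)$ is positive.

Suppose that $\beta_0\geq\kappa$. With $\beta=\min\{\beta_\infty,\kappa\}$, write
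\[
(\sigma,\beta_0,\beta_\infty)=(\sigma,\kappa,\beta)+(0,\beta_0-\kappa,\beta_\infty-\beta),
\]
and correspondingly $\psi=\psi_1+\psi_2$. By Lemma \ref{LemSign}, $\cF(\sigma,\kappa,\beta)\geq\kappa\cF(nd,1,1)>0$. So $\psi_1$ has negative coupling constant, and $\psi_1>0$. The case $\sigma=0$ of Lemma \ref{LemBVP} gives $\psi_2\geq0$ by continuity. Hence $\psi>0$.

Suppose instead that $\beta_0<\kappa$. Let $\Lambda$ solve \eqref{ODE} on $[1,\infty)$, with $\theta=0$ and $\Lambda(1)>0$ small. Then $t\Lambda'\leq-n\Lambda$, so $\Lambda=O(t^{-n})$. For $b=1$ and $0<a<1$, the function $\lambda(t)=\Lambda(t/a)$ is the dHYM solution of a stable non-proportional class, and $0<r-1=O((a/t)^{2n})$. So the probability densities $\pi_a$ on $[a,1]$ proportional to $(r-1)t^d$ converge to the Dirac mass at $0$ as $a\to0$.

Write $\psi''=\sigma t^{d-1}-c_at^d-m_a\pi_a$. The constants $c_a,m_a$ are determined by
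\[
\int_a^1\psi''\dd t=-\beta_0-\beta_\infty a^d,\qquad\int_a^1t\psi''\dd t=-\beta_0-\beta_\infty a^n.
\]
The matrix of this linear system has an invertible limit, so $c_a$ and $m_a$ are bounded. The second equation then gives $c_a\to(n+1)(d\kappa+\beta_0)$. For fixed $t\in(0,1)$ it follows that
\[
\psi(t)=\beta_0(1-t)+\int_t^1(u-t)\psi''(u)\dd u\ \longrightarrow\ \kappa t^n(1-t)+\frac{\beta_0-\kappa}n\,(t-t^{n+1}).
\]
The limit is negative for small $t$. So $\psi$ is not positive when $a$ is small.
\end{proof}

\begin{rmk}\label{RmkCone}
The last argument only needs $\beta_\infty a^d$ to stay bounded. It therefore applies for $n=2$ under the constraint $a\beta_\infty+b\beta_0=a+b$ of \cite{SS2}. Over $\PP^1$ we have $\kappa=1/\deg\cL$, so for $\beta_0<1/\deg\cL$ positivity fails on a nonempty open set of stable real classes.
\end{rmk}

\section{The linearised equations}\label{SecLinear}

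\subsection{Second variation}
Let $(\omega,F)$ be a smooth solution of \eqref{coupled} on a compact manifold. The linearisation of the dHYM equation in $F$ is elliptic, with kernel the constants. So for small $v\in C^{4,1/2}$ the implicit function theorem gives a dHYM pair $(\omega_v,F_v)$ in the same class, with $\omega_v=\omega+\ii\del\delbar v$. Let $r_v$ be its radius, and put
\begin{equation}\label{defS}
\cS(v)=(s(\omega_v)-\alpha r_v-c)\,\omega_v^n/\omega^n\in C^{0,1/2},\qquad L=-D\cS(0).
\end{equation}
The function $\cS(v)$ has mean zero, and the zeros of $\cS$ are smooth by elliptic regularity. The operator $L$ is a compact perturbation of $\Delta^2$, hence Fredholm of index zero. We extend it complex-linearly. For real $v$, the next formula comes from Scarpa's computation of the second variation in \cite[Section 3]{Scarpa}.

\begin{lem}\label{LemHessian}
For complex $v$, with $V=\nabla^{1,0}v$,
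\begin{equation}\label{Hessian}
\int\bar v\,Lv\,\omega^n=\int|\delbar V|^2\omega^n+\alpha\min_u\int r\sum_j\frac{|u_{\bar j}-\lambda_jv_{\bar j}|^2}{1+\lambda_j^2}\,\omega^n.
\end{equation}
Here $u$ ranges over complex functions, and components refer to a unitary frame diagonalising $F$. In particular $L$ is symmetric.
\end{lem}
\begin{proof}
Write the variation of $F$ as $\ii\del\delbar u$, and set $\xi=\delbar u+\ii\,\iota_VF$, so that $\xi_{\bar j}=u_{\bar j}-\lambda_jv_{\bar j}$. The variation of $\Omega_\pm=\omega\pm\ii F$ is $\del\iota_V\Omega_\pm\pm\ii(\ii\del\xi)$. Define closed real forms $P,P'$ by $ne^{-\ii\theta}\Omega_+^{n-1}=P+\ii P'$. Varying the two identities $e^{\mp\ii\theta}\Omega_\pm^n=r\omega^n$ gives
\[
\ii\del\xi\wedge P=0,\qquad(\dot r-V(r))\,\omega^n=-\ii\del\xi\wedge P'.
\]
In the chosen frame,
\[
\ii\,\mathrm dz^j\wedge\mathrm d\bar z^l\wedge(P+\ii P')=\delta_{jl}\,r\,\frac{1-\ii\lambda_j}{1+\lambda_j^2}\,\omega^n.
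\]
So the first identity says that $\xi$ is orthogonal to the image of $\delbar$ for the weights $r/(1+\lambda_j^2)$. That is, $u$ realises the minimum in \eqref{Hessian}. The second identity and this orthogonality give
\[
\int\bar v\,(\dot r-V(r))\,\omega^n=-\int r\sum_j\frac{\lambda_j\overline{v_{\bar j}}\,\xi_{\bar j}}{1+\lambda_j^2}\,\omega^n=\int r\sum_j\frac{|\xi_{\bar j}|^2}{1+\lambda_j^2}\,\omega^n.
\]
It remains to use $V(s-\alpha r)=0$ and the standard identity $\int\bar v\,(\dot s-V(s))\,\omega^n=-\int|\delbar V|^2\omega^n$, see \cite[Chapter 4]{Sz}.
\end{proof}

\subsection{Split surfaces}\label{SecSplit}
Let $X=\PP(\cL\oplus\cO)\to\Sigma$ with $\deg\cL=k>0$, and fix $\lambda_*\neq\mu_*$. With $t_*=T/k$, the class \eqref{class2} has
\[
z_0=t_*(1+\ii\lambda_*)+\tfrac12(1+\ii\mu_*),\qquad z_\infty=t_*(1+\ii\lambda_*)-\tfrac12(1+\ii\mu_*).
\]
Thus $b-a=1$ and $z_0^2-z_\infty^2=2t_*(1+\ii\lambda_*)(1+\ii\mu_*)$. Take $\theta=\arctan\lambda_*+\arctan\mu_*$. Then $\re(e^{-\ii\theta}z_0)$ and $\re(e^{-\ii\theta}z_\infty)$ have the signs of $2t_*(1+\lambda_*^2)\pm(1+\mu_*^2)$. So $[\omega]$ is K\"ahler and the class is stable exactly when $T>T_0$, which we now assume.

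Put
\[
p=\mu-\lambda,\qquad q=\frac r{1+\lambda^2}=\Big(\frac{1+\mu^2}{1+\lambda^2}\Big)^{1/2},
\]
and let $p_*,q_*,r_*$ be the values of $p,q,r$ at $(\lambda,\mu)=(\lambda_*,\mu_*)$. We compute $\bar t=t_*+1/(12t_*)$, $12\cF(\sigma,1,1)=4-\sigma/t_*$ and $12\cG=-q_*p_*^2$. Hence
\begin{equation}\label{alpha2}
\alpha\,q_*p_*^2=\sigma/t_*-4.
\end{equation}
In the notation of \cite{SS2}, $\lambda_*=k_1+k_2$, $\mu_*=k_1-k_2$ and $2T=k+k'$. After rescaling, $T>T_0$ and \eqref{alpha2} are the condition and the constant found there.

We now separate variables in \eqref{Hessian}, at the solution of Theorem \ref{ThmMain}. As $L$ is real, it suffices to consider functions of weight $m\geq0$ for the circle action. Let $\zeta$ be a unit eigensection of $\delbar^*\delbar$ on $\cL^m$, with eigenvalue $\nu\geq0$. We view it as a function on $\cL^{-1}$, homogeneous of degree $m$ in $w$. Take $v=g(t)\zeta$, where $g$ is real, smooth on $[a,b]$ and divisible by $(b-t)^m$. Write $G=g/t$.

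Then $V=GY+g'\zeta\,w\del_w$, where $Y$ is the horizontal lift of the $(1,0)$-gradient $\nabla_\Sigma\zeta$. The tensor $\delbar V$ has four orthogonal components,
\[
G\,\delbar\nabla_\Sigma\zeta,\qquad tG'\,\delbar\zeta\otimes w\del_w,\qquad\phi G'\,\delbar\rho\otimes Y,\qquad\phi g''\zeta\,\delbar\rho\otimes w\del_w.
\]
We have $|w\del_w|^2=\phi=|\delbar\rho|^{-2}$. The Bochner formula on $\cL^m\otimes T\Sigma$ gives $\|\delbar\nabla_\Sigma\zeta\|^2=\nu(\nu-m-\sigma)$. Distinct members of an orthonormal basis of eigensections do not interact in \eqref{Hessian}, so we may take $u=h(t)\zeta$. Up to a positive factor, \eqref{Hessian} becomes
\begin{equation}\label{modes}
\begin{split}
B_{m,\nu}(g)={}&\int_a^be^{m\rho}\Big(t\phi^2(g'')^2+2\nu t^2\phi(G')^2+\nu(\nu-m-\sigma)tG^2\Big)\dd t\\
&+\alpha\min_h\int_a^be^{m\rho}\Big(\nu q(\lambda g-h)^2+\frac{t\phi}q(\mu g'-h')^2\Big)\dd t.
\end{split}
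\end{equation}

Define $h_g$ by $h_g'=\mu g'$, and put $W=\lambda g-h_g$, so that $W'=-tpG'$. We fix the constant of integration by $h_g(b)=0$ if $m\geq1$, and by $\int qW\dd t=0$ if $m=0$. Since $\alpha<0$, testing the minimum with $h_g$ gives
\begin{equation}\label{lower}
B_{m,\nu}(g)\geq\int_a^be^{m\rho}\big(t\phi^2(g'')^2+\nu^2tG^2\big)\dd t+\nu A_m(g),
\end{equation}
where
\[
A_m(g)=\int_a^be^{m\rho}\big(2t^2\phi(G')^2-(m+\sigma)tG^2+\alpha qW^2\big)\dd t.
\]
If $\nu=0$, the minimum in \eqref{modes} is zero, and the first integral vanishes exactly for affine $g$. So the real kernel of $L$ contains
\[
\cK=\R\oplus\R t\oplus\cN,\qquad\cN=\{\re((b-t)\zeta):\zeta\in H^0(\cL)\}.
\]

\begin{lem}\label{LemAffine}
If $g$ is affine, then $A_0(g)=-\sigma g(t_*)^2/t_*$.
\end{lem}
\begin{proof}
For $g=t$ we have $G'=W=0$, so the associated bilinear form satisfies $A_0(t,g)=-\sigma\int g\dd t$. It remains to show that $A_0(1)=-\sigma/t_*$.

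Integrating $q(1-\ii\lambda)=e^{-\ii\theta}(1+\ii\mu)$ gives $\int q(1-\ii\lambda)\dd t=q_*(1-\ii\lambda_*)$. So for $g=1$ we have $W=\lambda-\lambda_*$ and $\int qW^2\dd t=\int r\dd t-r_*$. By \eqref{formulae}, $\int tr\dd t=t_*r_*$. Integrating \eqref{BVP} against $1$ and against $1/t$ now gives
\[
c+\alpha r_*=2+\frac\sigma{t_*},\qquad\int_a^b\Big(\frac{2\phi}{t^2}-\frac\sigma t+\alpha r\Big)\dd t=2-c.
\]
Hence $A_0(1)=2-c-\alpha r_*=-\sigma/t_*$.
\end{proof}

\begin{prop}\label{PropKernel}
Suppose that $\Sigma$ has positive genus. For all large $T$ we have $L\geq0$ and $\ker L=\cK$. The set $Z$ of values of $T$ for which $\ker L\neq\cK$ has no accumulation point in $(T_0,\infty)$.
\end{prop}
\begin{proof}
Put $\epsilon=1/t_*$, $\tau=t-a\in[0,1]$ and $\phi_0=\tau(1-\tau)$.

\emph{Step 1: expansions as $\epsilon\to0$.} The function $\lambda$ is monotone, with end values $\lambda_*+O(\epsilon)$. By \eqref{ODE}, the $j$-th derivatives of $\lambda$ and $\mu$ are $O(\epsilon^j)$. Since $\mu_*=\int\mu\dd t$ and $2t_*\lambda_*=a\lambda(a)+b\lambda(b)$, their values at $t_*$ differ from $\lambda_*,\mu_*$ by $O(\epsilon^2)$. By \eqref{derivatives}, $tp'/p=-1-q^2$ and $tq'/q=1-q^2$. So, up to $O(\epsilon^2)$,
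\begin{equation}\label{pq}
p/p_*=1-\epsilon(1+q_*^2)(\tau-\tfrac12),\qquad q/q_*=1+\epsilon(1-q_*^2)(\tau-\tfrac12).
\end{equation}
The function $\psi-t\phi_0$ has double zeros at $a$ and $b$, and its fourth derivative is $-\alpha(tr)''=O(\epsilon)$. Therefore, after translating $\rho$,
\begin{equation}\label{round}
\phi=\phi_0+O(\epsilon^2)\phi_0^2,\qquad e^\rho=\frac\tau{1-\tau}\,(1+O(\epsilon^2)).
\end{equation}

\emph{Step 2: $A_m(g)\geq0$ for affine $g$ and small $\epsilon$.} For $m=0$ this is Lemma \ref{LemAffine}, as $\sigma\leq0$. The only other case is $m=1$, $g=b-t$. Then $G'=-b/t^2$ and $W'=bp/t$, with $b/t=1+\epsilon(1-\tau)+O(\epsilon^2)$. By \eqref{pq},
\[
W=-p_*(1-\tau)\Big(1+\frac\epsilon2\big(1-\tau-(1+q_*^2)\tau\big)+O(\epsilon^2)\Big).
\]
By \eqref{alpha2} and \eqref{round}, the three terms of $A_1(g)$ are, up to $O(\epsilon^2)$,
\[
\frac23+\frac\epsilon3,\qquad-\frac{(1+\sigma)\epsilon}6,\qquad\frac{\sigma\epsilon-4}6\Big(1-\frac{\epsilon q_*^2}2\Big).
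\]
Their sum is $\epsilon(1+2q_*^2)/6+O(\epsilon^2)$, which is positive.

\emph{Step 3: large $T$.} Regard $f=gw^m$ as a function on one fibre, with $e^\rho=|w|^2$. We use norms for the round metric with profile $\phi_0$, whose $\delbar$-Laplacian has eigenvalues $j(j+1)$, and we normalise the total measure to be one. By \eqref{round}, the fibre metric of $\omega$ is round up to a factor $1+O(\epsilon^2)$.

We have $tG'=g'-g/t$ and $m\|f\|^2=O(\|f\|_{H^1}^2)$. Let $\langle f\rangle$ be the mean of $f$. The Poincar\'e inequality and $W'=-tpG'$ show that $Ww^m+p_*(f-\langle f\rangle)$ has $L^2$ norm $O(\epsilon)\|f\|_{H^1}$. So, uniformly in $m$,
\[
A_m(g)=2\|\delbar f\|^2-4\|f-\langle f\rangle\|^2+O(\epsilon)\|f\|_{H^1}^2.
\]
The leading form is nonnegative. Its null space consists of the spherical harmonics of degree at most one, and it is $H^1$-coercive on their orthogonal complement. Write $f=f_0+f_1$ accordingly.

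If $m\geq2$ then $f_0=0$, so $A_m$ is positive definite. If $m\leq1$, then by \eqref{round} the function $f_0$ is within $O(\epsilon^2)\|f_0\|$, in $H^1$, of a function with affine $g$. By Step 2 there are constants $M,M'$ with
\[
A_m(g)\geq-M\epsilon^2\|f_0\|^2-M\epsilon\|f_0\|\|f_1\|_{H^1}+M^{-1}\|f_1\|_{H^1}^2\geq-M'\epsilon^2\|f\|^2.
\]
Then \eqref{lower} gives $B_{m,\nu}(g)\geq\nu(\nu\epsilon/2-M'\epsilon^2)\|f\|^2$. The positive eigenvalues $\nu$ on $\cO$ and $\cL$ are bounded away from zero, independently of $\epsilon$. So for small $\epsilon$ every $B_{m,\nu}$ with $\nu>0$ is positive definite. Together with the case $\nu=0$ above, this proves the first claim.

\emph{Step 4: discreteness.} The functions $\lambda$ and $\phi/\phi_0>0$ are real analytic in $(\tau,T)\in[0,1]\times(T_0,\infty)$. Use the momentum coordinate $\tau$ to identify the underlying smooth manifolds for different $T$. Then the complex structure, $\omega$, $F$, and hence the Fredholm operator $L$, depend analytically on $T$. So $\dim\ker L$ takes its minimal value outside a set without accumulation points in $(T_0,\infty)$. By Step 3 this value is $\dim\cK$.
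\end{proof}

\section{Indecomposable bundles}\label{SecRuled}

In this Section we prove Theorem \ref{ThmRuled}. Necessity is vacuous if $k=0$. If $k>0$, the negative section $Y$ satisfies
\[
\int_Y(\omega+\ii F)=2\pi\Big(T(1+\ii\lambda_*)-\frac k2(1+\ii\mu_*)\Big).
\]
This has positive real part, and by \eqref{interlace} so does its product with $e^{-\ii\theta}$. Since $e^{\ii\theta}$ is a positive multiple of $(1+\ii\lambda_*)(1+\ii\mu_*)$, we get $T>T_0$.

For the converse, the unstable decomposable case is Theorem \ref{ThmMain}. If $\cE$ is polystable, then by the Narasimhan-Seshadri theorem $X$ is a flat $PU(2)$-bundle. Let $\eta$ be the fibrewise round form of area $2\pi$, and let $\omega_\Sigma$ have constant curvature and area $2\pi T$. The pair
\begin{equation}\label{product}
\omega=\omega_\Sigma+\eta,\qquad F=\lambda_*\omega_\Sigma+\mu_*\eta
\end{equation}
solves \eqref{coupled} for every $\alpha$.

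In the remaining cases $\Sigma$ has positive genus. After twisting by a line bundle, $\cE$ is a non-split extension $0\to\cL\to\cE\to\cO\to0$ with $\deg\cL=k\geq0$. We deform the solution on the split surface, in the spirit of \cite{LS}, treating $\alpha$ as an unknown.

Let $\chi$ be a $(0,1)$-form representing the extension. For $\delta\in\R$, let $\cE_\delta$ be the smooth bundle $\cL\oplus\cO$ with the operator $\left(\begin{smallmatrix}\delbar&\delta\chi\\0&\delbar\end{smallmatrix}\right)$. The surfaces $X_\delta=\PP(\cE_\delta)$ share an underlying smooth manifold, and $X_\delta\cong X$ for $\delta\neq0$.

On $X_0$ we have a solution $(\omega,F)$ in the class \eqref{class2}, with coupling constant $\alpha_0$. It is given by Theorem \ref{ThmMain} if $k>0$. If $k=0$ it is \eqref{product}, and $\alpha_0$ is chosen below. A smooth family of Hermitian metrics on $\cE_\delta$ gives $(1,1)$-forms $\eta_\delta\in2\pi D$ on $X_\delta$. Using these and fixed potentials, extend $(\omega,F)$ to a smooth family of pairs on $X_\delta$ in the same class.

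Now define $\cS(\delta,\alpha,v)$ as in \eqref{defS}, by adding $\ii\del\delbar v$ to the K\"ahler form on $X_\delta$ and solving the dHYM equation. We keep the fixed volume form $\omega^2$ in the denominator, and choose $c=c(\alpha)$ so that $\cS$ has mean zero.

Each $\zeta\in H^0(\cL)$ gives a holomorphic endomorphism $\left(\begin{smallmatrix}0&\zeta\\0&0\end{smallmatrix}\right)$ of every $\cE_\delta$, and so a vector field $V_\zeta$ with zeros on $X_\delta$. Let $f_\zeta$ be its potential on $(X_0,\omega)$, normalised to have mean zero, and let $\cN=\{\re f_\zeta\}$. For $k>0$ this is the space defined in Section \ref{SecSplit}.

\begin{lem}\label{LemNilpotent}
If $(\delta,\alpha,v)$ is close to $(0,\alpha_0,0)$ and $\cS(\delta,\alpha,v)\in\cN$, then $\cS(\delta,\alpha,v)=0$.
\end{lem}
\begin{proof}
For $0<y\leq1$, the map $\operatorname{diag}(y,1)$ induces an isomorphism $X_\delta\to X_{y\delta}$. It preserves the class and sends $V_\zeta$ to $yV_\zeta$. By Lemma \ref{LemFutaki}, $\Fut_\alpha(V_\zeta)$ on $X_\delta$ is $y$ times its value on $X_{y\delta}$. The latter stays bounded as $y\to0$, so the former vanishes.

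Suppose that $\cS=\re f_\zeta$. The potential of $V_\zeta$ for the perturbed metric is $f_\zeta+o(1)\|\zeta\|$, up to a constant. Hence $0=\re\Fut_\alpha(V_\zeta)=(1+o(1))\|\re f_\zeta\|^2$.
\end{proof}

\subsection{The case $k>0$}
Let $Z$ be the set in Proposition \ref{PropKernel}, and let $T\notin Z$. At $(0,\alpha_0,0)$, the derivative of $\cS$ in $v$ maps $\cK^\perp$ isomorphically onto $\cK^\perp$. The derivative in $\alpha$ is $r_*-r$, and its pairing with $t$ is nonzero because $\cG\neq0$. So the map
\[
\R\times\cK^\perp\times\cN\ni(\alpha,v,f)\longmapsto\cS(0,\alpha,v)-f,
\]
with values in functions of mean zero, has invertible derivative at $(\alpha_0,0,0)$. For small $\delta\neq0$, the implicit function theorem gives $\alpha<0$ and $v$ with $\cS(\delta,\alpha,v)\in\cN$. By Lemma \ref{LemNilpotent} this is a solution on $X$.

\subsection{The case $k=0$}
Here $r$ is constant on $X_0$, and we must work to second order in $\delta$. Let $\sigma=s(\omega_\Sigma)\leq0$, and define $\alpha_0<0$ by $\alpha_0q_*p_*^2=\sigma-4$.

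The vertical and horizontal $\delbar$-Laplacians of \eqref{product} commute, and their joint eigenspaces diagonalise \eqref{Hessian}. Take a unit eigenfunction $v$ with vertical eigenvalue $\nu_1\in\{0,2,6,\dots\}$ and horizontal eigenvalue $\nu_2\geq0$. The first term of \eqref{Hessian} is $(\nu_1+\nu_2)^2-2\nu_1-\sigma\nu_2$. Test the minimum with $u=\lambda_*v$ if $\nu_1=0$, and with $u=\mu_*v$ otherwise. For $\alpha=\alpha_0$ this bounds \eqref{Hessian} below by
\[
\nu_2(\nu_2-\sigma)\quad\text{if }\nu_1=0,\qquad(\nu_1-2)(\nu_1+2\nu_2)+\nu_2^2\quad\text{if }\nu_1\geq2.
\]
So the kernel is given by $\nu_2=0$ and $\nu_1\in\{0,2\}$. It consists of the constants and the Hamiltonians of parallel sections of $\mathfrak{su}(\cL\oplus\cO)$. That is, it equals $\cK=\R\oplus\R x\oplus\cN$, where $x$ is the mean zero Hamiltonian of the circle action. Both terms of \eqref{Hessian} vanish on $\cK$, so the image of $L$ is orthogonal to $\cK$ for every $\alpha$.

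We now choose the family of pairs. Take $\chi$ harmonic. For the flat metric on $\cL\oplus\cO$, the curvature of $\cE_\delta$ is a nonzero constant times $\delta^2|\chi|^2\operatorname{diag}(1,-1)\,\omega_\Sigma$. Multiply the metric by $\operatorname{diag}(e^{\delta^2\varphi},e^{-\delta^2\varphi})$, with $\varphi$ solving a Poisson equation on $\Sigma$. This replaces $|\chi|^2$ by its average, up to an error $O(\delta^3)$ in the curvature.

The form $\eta_\delta$ is round on the fibres. Its horizontal part is $\ell\,\omega_\Sigma$, where $\ell$ is the fibrewise Hamiltonian of the curvature. Thus $\ell=\kappa\delta^2x+O(\delta^3)$ for a constant $\kappa\neq0$. We use the pairs \eqref{product} with $\eta_\delta$ in place of $\eta$. The Ricci form of $\omega_\Sigma+\eta_\delta$ is $\sigma\omega_\Sigma+2\eta_\delta-\ii\del\delbar\log(1+\ell)$, and $\ii\del\delbar x=-2x\eta$ on $X_0$. Hence
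\[
s=\sigma+2+(4-\sigma)\kappa\delta^2x+O(\delta^3).
\]
The eigenvalues of the pair are $\mu_*$ and $(\lambda_*+\mu_*\ell)/(1+\ell)=\lambda_*+p_*\kappa\delta^2x+O(\delta^3)$. Up to $O(\delta^3)$, the potential which restores the dHYM equation is a multiple of $\delta^2x$, and it changes only the vertical eigenvalue. At constant phase $\mathrm dr/\mathrm d\lambda=-qp$, so $r=r_*-q_*p_*^2\kappa\delta^2x+O(\delta^3)$. Altogether,
\begin{equation}\label{secondOrder}
\cS(\delta,\alpha,0)=(\alpha-\alpha_0)q_*p_*^2\kappa\delta^2x+O(\delta^3).
\end{equation}

For $(\delta,\alpha)$ near $(0,\alpha_0)$, the implicit function theorem gives $v\in\cK^\perp$ and $y\in\R$, depending smoothly on $(\delta,\alpha)$, with $\cS(\delta,\alpha,v)\in yx+\cN$. By \eqref{secondOrder} we have $v=O(\delta^2)$, so $\cS(\delta,\alpha,v)=\cS(\delta,\alpha,0)-Lv+O(\delta^3)$. Pairing with $x$ gives
\[
y=(\alpha-\alpha_0)q_*p_*^2\kappa\delta^2+O(\delta^3).
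\]
For small $\delta\neq0$, the intermediate value theorem gives $y=0$ at some $\alpha=\alpha_0+O(\delta)$. Lemma \ref{LemNilpotent} completes the proof of Theorem \ref{ThmRuled}.\qed

\section{Non-uniqueness}\label{SecNonunique}

We return to the setting of Section \ref{SecSplit}, with $\sigma\leq0$, $\lambda_*=1$ and $\mu_*=-1$. All values $a>0$ give stable classes, with $b=a+1$. Here $\theta=0$ and the solution is explicit, as in \cite{KT}. Put
\[
\gamma=-\alpha=1-\frac\sigma{4t_*}\geq1,\qquad R=\frac{(t-a)(b-t)}t.
\]
Substitution in \eqref{ODE} and \eqref{BVP} shows that
\[
\lambda=-\mu=\frac{ab}{t^2},\qquad q=1,\qquad\phi=tR+\frac\gamma2R^2.
\]

\begin{lem}\label{LemNegative}
Given $\sigma\leq0$, there are $a,\nu_0>0$ such that $B_{0,\nu}$ takes negative values for all $0<\nu<\nu_0$.
\end{lem}
\begin{proof}
For a function $g$ put $R_g(t)=\int_a^tW$, which vanishes at $a$ and $b$. Writing $h=h_g+y$, the integral to be minimised in \eqref{modes} is
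\[
\int\big(\nu(W-y)^2+t\phi(y')^2\big)\geq\int\big(\nu W^2+2\nu R_gy'+t\phi(y')^2\big)\geq\int\Big(\nu W^2-\frac{\nu^2R_g^2}{t\phi}\Big).
\]
Therefore
\begin{equation}\label{upper}
B_{0,\nu}(g)\leq\int_a^bt\phi^2(g'')^2\dd t+\nu A_0(g)+\nu^2\int_a^b\Big(g^2+\frac{\gamma R_g^2}\phi\Big)\frac{\mathrm dt}t.
\end{equation}

Let $g_0=1-t/t_*$. By Lemma \ref{LemAffine}, $A_0(g_0)=0$. For $g_0$ we have $W=\lambda-1=R'$, so $R_{g_0}=R$. Integrating by parts, for any $g$,
\[
A_0(g_0,g)=\int_a^b\frac gt\Big(\Big(2\phi-\frac{2\gamma abR}t\Big)'-\sigma g_0\Big)\dd t=-\gamma\int_a^bR^2g''\dd t.
\]
For the last equality, note that the bracket equals $\gamma(-2t+4ab(a+b)t^{-2}-6a^2b^2t^{-3})$, which is $-\gamma t(R^2)''$.

Take $g=g_0+\nu g_1$ in \eqref{upper}, where $g_1''=\gamma R^2/(t\phi^2)$; this is smooth on $[a,b]$. We get
\[
B_{0,\nu}(g)\leq\nu^2\int_a^b(g_0^2+Q-Q^2)\frac{\mathrm dt}t+O(\nu^3),\qquad Q=\frac{\gamma R^2}\phi=\frac{2\gamma R}{2t+\gamma R}.
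\]
We have $|g_0|\leq1$ and $0\leq Q\leq2$. Substitute $t=a^u$ and let $a\to0$. For fixed $u\in(0,1)$ we have $g_0\to1$, $R\to1$ and $Q\to2$. By dominated convergence, the integral divided by $\log(1/a)$ tends to $-1$. Fix $a$ so that it is negative, and then take $\nu$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNonunique}]
The genus and $k$ determine $\sigma\leq0$. Choose $\Sigma$ so that its constant curvature metric of area $2\pi k$ has an eigenvalue in $(0,\nu_0)$. A long flat torus will do, as will a hyperbolic surface with a short separating geodesic \cite{Buser}.

Consider $L$ on the space $\mathcal H$ of circle-invariant functions orthogonal to $1$ and $t$. Its Morse index is finite, and locally constant for $T\notin Z$. It is positive for some open set of $T$ by Lemma \ref{LemNegative}, and zero for large $T$ by Proposition \ref{PropKernel}. So it jumps at some isolated point $T_1$ of $Z$.

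The map $-\cS$ is the gradient of a functional, namely the complexified K-energy of \cite[Section 3]{Scarpa} evaluated at $(\omega_v,F_v)$. (This functional is affine in the coupling constant, so it is defined for both signs.) Restrict it to $\mathcal H$, and perform the Lyapunov-Schmidt reduction at $T_1$. We obtain a smooth family of functions on a finite-dimensional ball, each with a critical point at $0$. For $T\neq T_1$ this point is nondegenerate, with different indices on the two sides of $T_1$. The critical groups of a uniformly isolated critical point are constant in a family \cite[Chapter 8]{MW}. Hence there are $T_j\to T_1$ and critical points $0\neq v_j\in\mathcal H$ with $v_j\to0$.

The function $\cS(v_j)$ is invariant, orthogonal to $\mathcal H$ and of mean zero. So it is a multiple of $t-\bar t$. By Lemma \ref{LemFutaki} it is orthogonal to the potential $t+w\del_wv_j$ of $w\del_w$. Thus $\cS(v_j)=0$ for large $j$. This gives a second solution in the class, with the same $\alpha$.

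Suppose that $\omega_{v_j}=\Psi^*\omega$ for an automorphism $\Psi$. Since $\Sigma$ has positive genus and $k>0$, the identity component of $\operatorname{Aut}(X)$ is $\C^*\ltimes H^0(\cL)$. The circle is a maximal compact subgroup of it, and so is the stabiliser there of both $\omega$ and $\omega_{v_j}$. Therefore $\Psi$ normalises the circle and preserves $E_0$ and $E_\infty$. It is then fibrewise linear and covers an isometry of $\Sigma$, so $\Psi^*\rho=\rho+\rho_0$ for a constant $\rho_0$.

Write $\omega=\ii\del\delbar U(\rho)$ with $U$ convex. Up to a constant, $v_j=U(\rho+\rho_0)-U(\rho)$, which is a monotone function of $t$. A monotone function orthogonal to $1$ and $t$ vanishes. This contradicts $v_j\neq0$.
\end{proof}

\end{document}
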